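\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rmk}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\ind}{\mathbf 1}
\newcommand{\tPi}{\widetilde\Pi}
\newcommand{\bN}{\bar N}
\newcommand{\res}{\mathsf r}
\DeclareMathOperator{\tr}{tr}

\title{Exact minimax adaptation with i.i.d.\ weights\\ in overparameterized shallow networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Bayesian regression with an overparameterized shallow ReLU network whose output weights are independent and identically distributed. Agapiou, Castillo and Egels proved that, for $p$--exponential weights with $p\to0$, tempered posteriors adapt to every H\"older smoothness $0<\beta\le2$ up to a factor $\sqrt{\log n}$. We show that with a spike at zero and a Weibull slab of index $2/3$, the standard posterior adapts at the exact minimax rate, with no logarithm and no hyperprior, when the design density lies between known bounds. The result extends to Besov classes and, with powers of the ReLU, to higher smoothness. For the original prior and an arbitrary design, we prove that the standard posterior contracts at the rate $(\log n/n)^{\beta/(2\beta+1)}$, which is sharp. Finally, for ReLU networks whose weights are independent Gaussian scale mixtures, neither the restriction on the design nor the restriction $\beta\le2$ can be removed in $L^2$--loss.
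\end{abstract}

\noindent\emph{Keywords:} posterior contraction, adaptation, nonparametric regression, Bayesian neural networks, overparameterization.

\section{Introduction}

An estimator is \emph{adaptive} if it converges at the optimal rate without being told how smooth the unknown function is. Bandwidth selection \cite{lms97}, thresholding \cite{dj94} and penalization \cite{bbm99} are classical ways to build one. Bayesian procedures usually adapt through a hyperprior on a dimension or a scale, which for a neural network means a random architecture \cite{pr18,kk25}. It is simpler to fix a very wide network and draw all its weights independently from one distribution. This paper asks how much adaptation such a prior can deliver.

Heavy tails have led to considerable progress on this question. Series priors with $p$--exponential coefficients, $1\le p\le2$, were analysed in \cite{adh21}. Polynomial tails with deterministic scalings were then shown to give adaptation up to logarithmic factors, for series priors \cite{ac24,ace25} and for deep networks \cite{ce25}. Our starting point is the work of Agapiou, Castillo and Egels \cite{ace26}. They consider a shallow ReLU network of width about $n$, with shifts on a regular grid and i.i.d.\ $p$--exponential weights, $p=2/\log n$. By their Theorem~5, tempered posteriors in random design regression contract at the rate $n^{-\beta/(2\beta+1)}\sqrt{\log n}$ for every H\"older smoothness $\beta\in(0,2]$. They leave the standard posterior as an open question. Nguyen, Westerhout and Arbel \cite{nwa26} have since obtained the rate $(\log n/n)^{\beta/(2\beta+d)}$, for $\beta\le1$ in dimension $d$, with a random width and a prior that does not depend on $n$. Their posterior is also tempered, and they list both the logarithm and the standard posterior as unresolved. Related priors with independent increments appear in \cite{fm18,rsh20}.

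Adaptation with no logarithmic loss is known for hierarchical priors \cite{glv08,xing08} and for block priors \cite{gz16}, which make the coefficients dependent. There is a reason to expect that dependence is needed. In an orthonormal basis, a product prior treats the coordinates separately, and Cai \cite{cai08} proved that separable estimators pay a factor $(\log n)^{\beta/(2\beta+1)}$ for adaptation; see also \cite[Remark~1]{ace25}. We show that this barrier is absent for the ReLU dictionary.

Our contributions are the following.
\begin{enumerate}
\item For the architecture of \cite{ace26}, we give an i.i.d.\ law for the weights under which the standard posterior contracts at the exact rate $n^{-\beta/(2\beta+1)}$ for all $\beta\in(0,2]$, when the design density lies between known bounds. This follows from an oracle inequality which also covers Besov classes and powers of the ReLU (Theorem~\ref{thm:main}, Corollary~\ref{cor:besov}).
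\item For the prior of \cite{ace26} itself and an arbitrary design, we prove contraction of the standard posterior and find the exact logarithmic factor (Theorem~\ref{thm:pexp}).
\item We show that the two restrictions in the first result are necessary, in $L^2$--loss, for all ReLU networks whose weights are independent Gaussian scale mixtures. No such prior adapts exactly for all designs (Theorem~\ref{thm:design}), and none adapts beyond $\beta=2$, even up to logarithms (Theorem~\ref{thm:range}).
\end{enumerate}

\emph{Model and posterior distributions.} We observe
\[
Y_i=f_0(X_i)+\xi_i,\qquad i=1,\dots,n,
\]
where the $X_i$ are i.i.d.\ with law $P_X$ on $[0,1]$ and the $\xi_i$ are i.i.d.\ standard normal, independent of the $X_i$. The likelihood ratio is
\[
R_n(f)=\exp\sum_{i=1}^n\Big\{\xi_i(f-f_0)(X_i)-\tfrac12(f-f_0)^2(X_i)\Big\}.
\]
For a prior $\Pi$ and $\rho\in(0,1]$, the $\rho$--posterior $\Pi_\rho[\,\cdot\mid X,Y]$ is proportional to $R_n^\rho\,d\Pi$. All our results include the standard posterior $\rho=1$.

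\medskip
\emph{Contraction rates.} Let $\|\cdot\|_2$ be the norm of $L^2[0,1]$ and
\[
d(f,g)^2=\int\big((f-g)^2\wedge1\big)\,dP_X .
\]
The posterior contracts at rate $\eps_n$ on a class $\mathcal F$, in the loss $d$, if for some $M>0$
\[
\sup_{f_0\in\mathcal F}E_{f_0}\Pi_\rho[d(f,f_0)>M\eps_n\mid X,Y]\to0,
\]
and similarly in $L^2$. The loss $d$ controls both losses used in \cite{ace26}. The R\'enyi divergence of order $\alpha\in(0,1)$ per observation is at most $2d^2/(1-\alpha)$ when $d^2\le1/2$. If $\|f_0\|_\infty\le F$, the $L^2(P_X)$--error of $f$ clipped at $\pm F$ is at most $(1\vee2F)\,d(f,f_0)$.

The H\"older ball $\cH^\beta(L)$ consists of the functions for which $\max_{i\le l}\|f^{(i)}\|_\infty$ plus the $(\beta-l)$--H\"older constant of $f^{(l)}$ is at most $L$, where $l=\lceil\beta\rceil-1$.

\medskip
\emph{Outline.} Section~\ref{sec:snn} defines the priors and gives their contraction rates. Section~\ref{sec:lower} contains the general lower bounds, and Section~\ref{sec:disc} a discussion. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. The other proofs and three technical lemmas are in the appendices.

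\section{Overparameterized shallow neural network priors}\label{sec:snn}

\subsection{Definition of the prior}

For an integer $r\ge1$ and a width $N$, consider
\begin{equation}\label{eq:net}
f(x)=\sum_{j=0}^{r-1}b_jx^j+\sum_{k=0}^{N-1}w_k\Big(x-\frac kN\Big)_+^r .
\end{equation}
The case $r=1$ is the ReLU network of \cite{ace26}. All parameters are independent. The bias $b_0$ has a fixed continuous positive density, and $b_1,\dots,b_{r-1}$, if present, are standard Cauchy.

\emph{Weibull weights.} Let $\theta>0$ and
\begin{equation}\label{eq:prior}
p=\frac2{2r+1},\qquad \bN=N\wedge n,\qquad \sigma_n=\frac{\bN^{1/p}}{\sqrt n},\qquad w_k=\sigma_n\gamma_k\zeta_k .
\end{equation}
Here the $\gamma_k$ are i.i.d.\ Bernoulli with odds $P(\gamma_k=1)/P(\gamma_k=0)=\theta\bN/N$. Independently, the $\zeta_k$ are i.i.d.\ with the symmetric Weibull density $\frac p2|z|^{p-1}e^{-|z|^p}$. For $r=1$ and $N=n$, this is simply
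\[
f(x)=b_0+\sum_{k=0}^{n-1}\gamma_k\zeta_k\,(nx-k)_+,
\]
where the law of $\gamma_k\zeta_k$ does not depend on $n$.

\emph{Oracle risk.} Let $\mathcal P_r$ be the space of polynomials of degree at most $r$, and let
\[
B(x,t)^2=\frac1t\min_{P\in\mathcal P_r}\int_{[x-t,x+t]\cap[0,1]}(f_0-P)^2
\]
be the squared local bias at bandwidth $t$. Our benchmark is the best bias--variance trade-off with a variable bandwidth, in the spirit of \cite{dj94,lms97}:
\begin{equation}\label{eq:oracle}
\cO_n(f_0)=\inf_h\int_0^1\Big\{B(x,h(x))^2+\frac1{nh(x)}\Big\}\,dx .
\end{equation}
The infimum is over $1$--Lipschitz functions $h:[0,1]\to[36(r+2)/\bN,\,1]$.

\subsection{Contraction results for Weibull weights}

\begin{thm}[Oracle inequality]\label{thm:main}
Let $r\ge1$ and $\kappa,\rho\in(0,1]$. There is $\theta_0=\theta_0(r,\kappa,\rho)\in(0,1/e]$ with the following property. Suppose that $P_X$ has a density with values in $[\kappa,1/\kappa]$. Let $\Pi$ be the prior \eqref{eq:net}--\eqref{eq:prior}, where $N\ge n/\log^2n$ and $\theta\in(0,\theta_0]$ may depend on $n$, and set
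\[
\eps_n(f_0)^2=\log(1/\theta)\,\cO_n(f_0)+\frac{\log N}n .
\]
Then for every $F>0$ there is $M>0$ such that, as $n\to\infty$,
\[
\sup_{\|f_0\|_\infty\le F}E_{f_0}\Pi_\rho\big[d(f,f_0)>M\eps_n(f_0)\mid X,Y\big]\to0 .
\]
If moreover $N\log n=o(n)$, the same holds with $\|f-f_0\|_2$ in place of $d(f,f_0)$.
\end{thm}

The proof is in Section~\ref{sec:proof}. For $1\le q\le2$, let $\cB_q^\beta(L)$ be the set of $f$ with $\|f\|_\infty\le L$ whose differences of order $r+1$ satisfy
\[
\|\Delta_v^{r+1}f\|_{L^q[0,1-(r+1)v]}\le Lv^\beta,\qquad 0<v<1/(r+1).
\]
For $\beta<r+1$ this is a bounded part of a ball of the Besov space $B^\beta_{q,\infty}$. For $\beta\le r+1$ one has $\cH^\beta(L)\subset\cB_2^\beta(C_rL)$.

\begin{cor}[Exact minimax adaptation]\label{cor:besov}
In the setting of Theorem~\ref{thm:main}, let $\theta\le\theta_0$ be fixed and let $N$ be at most polynomial in $n$. For all $L>0$, $q\in[1,2]$ and $1/q-1/2<\beta\le r+1$, the posterior contracts on $\cB_q^\beta(L)$ at the rate
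\[
n^{-\beta/(2\beta+1)}
\]
in the loss $d$, and also in $L^2$ if $N\log n=o(n)$. In particular, the ReLU network attains this rate on $\cH^\beta(L)$ for every $\beta\in(0,2]$.
\end{cor}

The proof is in Appendix~\ref{app:besov}. The rate is minimax \cite{stone82}, and the prior does not depend on $\beta$, $q$ or $L$. Taking $r=q=1$, the ReLU network also attains $n^{-1/3}$ for functions of bounded variation, and $n^{-2/5}$ when the derivative has bounded variation.

\begin{rmk}\label{rem:slow}
If $\kappa$ is unknown, take $\theta=\theta_n\to0$. The same proof gives the rate $n^{-\beta/(2\beta+1)}\sqrt{\log(1/\theta_n)}$ for every design density bounded away from zero and infinity. The extra factor may diverge as slowly as one wishes.
\end{rmk}

\subsection{The exact rate for $p$--exponential weights}

We now turn to the prior of \cite[Theorem~5]{ace26}. It is \eqref{eq:net} with $r=1$, $n/2\le N\le2n$ and
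\begin{equation}\label{eq:pexp}
w_k=n^{-t}\zeta_k,\qquad t>5/2,\qquad \zeta_k\ \text{i.i.d.\ with density}\propto e^{-|z|^{p_n}/p_n},\qquad p_n=\frac2{\log n}.
\end{equation}

\begin{thm}[Upper and lower bound]\label{thm:pexp}
Let $\beta\in(0,2]$, $L>0$, $\rho\in(0,1]$ and $\eps_n=(\log n/n)^{\beta/(2\beta+1)}$. Under the prior \eqref{eq:pexp}:
\begin{enumerate}
\item[(i)] for every $P_X$, the posterior contracts on $\cH^\beta(L)$ at rate $\eps_n$ in the loss $d$;
\item[(ii)] if $P_X$ has a density bounded away from zero, there are $c>0$ and $f_{0,n}\in\cH^\beta(L)$ such that $E_{f_{0,n}}\Pi_\rho[d(f,f_{0,n})\le c\eps_n\mid X,Y]\to0$.
\end{enumerate}
\end{thm}

The proof is in Appendix~\ref{app:pexp}. With no additional assumption, part (i) extends \cite[Theorem~5]{ace26} to $\rho=1$ and lowers the power of the logarithm from $1/2$ to $\beta/(2\beta+1)$. Part (ii) shows that the weight distribution has to be changed to obtain Corollary~\ref{cor:besov}.

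\section{Lower bounds for independent weights}\label{sec:lower}

One would like a single prior with independent weights to attain the exact rate for every design and every $\beta>0$. For a large class of ReLU priors, each of these two extensions is impossible. Consider
\begin{equation}\label{eq:gsm}
f(x)=b+\sum_{k=1}^Nw_k(x-a_k)_+,
\end{equation}
with deterministic $N$ and $a_k\in[0,1]$. We assume that $b,w_1,\dots,w_N$ are independent and that each is a \emph{Gaussian scale mixture}: it has the law of $\tau Z$, with $Z$ standard normal and independent of $\tau\ge0$. The laws need not be equal, and they may depend on $n$, as may the width and the shifts.

By the complete monotonicity criterion of \cite{am74}, this covers $p$--exponential laws with $p\le2$ and symmetric Weibull laws with $p\le1$. It also covers Student and horseshoe laws, and mixtures of all these with an atom at zero. Hence it contains both ReLU priors of Section~\ref{sec:snn}, for instance with a Gaussian bias.

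\begin{thm}[Dependence on the design]\label{thm:design}
Let $\beta,L>0$, $\rho\in(0,1]$, and let $\Pi$ be a sequence of priors \eqref{eq:gsm}. Suppose that, for the uniform design, the posterior contracts in $L^2$ on $\cH^\beta(L)$ at rate $n^{-\beta/(2\beta+1)}$. Then there is $\delta\in(0,1]$ such that, for the design density equal to $2-\delta$ on $[0,1/2]$ and to $\delta$ on $(1/2,1]$, and for $f_0=0$,
\[
\limsup_{n\to\infty}E_0\Pi_\rho\big[\|f\|_2>\delta n^{-\beta/(2\beta+1)}\mid X,Y\big]\ge\tfrac12 .
\]
\end{thm}

For this design, the prior therefore misses the minimax rate by a power of $n$ at every smoothness above $\beta$. It follows that $\theta_0$ must depend on $\kappa$ in the $L^2$ statement of Theorem~\ref{thm:main}, and that some unbounded factor is needed in the $L^2$ version of Remark~\ref{rem:slow}.

\begin{thm}[Saturation at $\beta=2$]\label{thm:range}
Let $\beta>2$, $L,\gamma>0$, $\rho\in(0,1]$, and let the design be uniform. No sequence of priors \eqref{eq:gsm} has a posterior that contracts in $L^2$ both at a rate $n^{-\beta/(2\beta+1)+o(1)}$ on $\cH^\beta(L)$ and at the rate $n^{-\beta/(2\beta+1)-\gamma}$ at $f_0=0$.
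\end{thm}

Thus no such prior adapts, even up to logarithms, to two different smoothness levels above $2$. Both theorems are proved in Appendices~\ref{app:tools}--\ref{app:range}.

\section{Discussion}\label{sec:disc}

The index $2/3$ comes from a scaling argument. With $n$ observations, a change of slope of size $w$ becomes detectable over a length $\ell(w)=(nw^2)^{-1/3}$. Under \eqref{eq:prior}, active neurons with $|w|\le\sigma_n$ occur with intensity of order
\[
\theta\,n^{1/3}|w|^{-1/3}\,dw\,dx=\theta\,\frac{dx}{\ell(w)}\,\frac{dw}{|w|}.
\]
At every resolution, each cell therefore offers about $\theta$ neurons of the right size. Using one costs $\log(1/\theta)$, where the prior \eqref{eq:pexp} charges a multiple of $\log n$. What matters here is the behaviour of the Weibull density near zero.

A draw from this prior has about $\theta\bN$ active neurons, and the usual prior mass condition fails by a wide margin. Our proof compares prior masses with each other, as in \cite[Theorem~2.4]{ggv00} and \cite{glv08}. The new step is Lemma~\ref{lem:sum}. It shows that the total weight of all configurations of active neurons that stay near $f_0$ is bounded by a geometric series.

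We have not optimized $\theta_0$, and we do not treat several input variables or posterior sampling. The lower bounds of Section~\ref{sec:lower} concern Gaussian scale mixtures and the $L^2$--loss. We do not know whether they hold for arbitrary independent weights, or in the loss $d$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In this section $n$ is large. Unless stated otherwise, the constants $c,C$ and those in $\lesssim$ depend only on $r,\kappa,\rho,F$ and the law of $b_0$. Put
\[
D=n\eps_n(f_0)^2,\qquad d_T(f,g)=\big\|\,|f-g|\wedge T\,\big\|_2,\qquad \tPi=\frac{\Pi}{P(\gamma_1=0)^{N-1}} .
\]
We take $T=1$ for the first assertion, which suffices since $d^2\le d_1^2/\kappa$, and $T=\infty$ for the second. Replacing $\Pi$ by $\tPi$ does not change the posterior.

The \emph{knots} of $f$ are the points $k/N$ with $k\ge1$ and $w_k\ne0$. Each given set of $s$ knots has $\tPi$--mass $(\theta\bN/N)^s$. Write the knots as $t_1<\dots<t_s$, with weights $w_{(1)},\dots,w_{(s)}$, and put $t_0=0$, $t_{s+1}=1$, $\ell_j=t_{j+1}-t_j$. The complexity of $f$ is
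\[
K(f)=s+\sum_{j=1}^s\big|\log(\ell_j/\ell_{j-1})\big| .
\]

\subsection{Summing over the active neurons}

\begin{lem}\label{lem:sum}
For $\lambda\in(0,1]$ there is $\theta_1(r,\lambda)>0$ such that, for $\theta\le\theta_1(r,\lambda)$ and every $f_0$,
\[
\int\exp\Big\{\frac p8K(f)-\lambda n\,d_1(f,f_0)^2\Big\}\,d\tPi(f)\le3N .
\]
\end{lem}

\begin{proof}
Constants in this proof depend only on $r$ and $\lambda$. The empty knot set contributes at most $1$. Fix a set of $s\ge1$ knots. For $1\le j<s$ let $I_j$ be the longer of the two knot intervals with endpoint $t_{j+1}$, and let $I_s=[t_s,1]$. Put $H_j=|I_j|\ge\ell_j$. Choose $Q_j\in\mathcal P_r$ that minimizes $\int_{I_j}((Q-f_0)^2\wedge1)$ up to $1/n$, and put $y_j=Q_j(t_{j+1})$. Since $f$ is a polynomial on $I_j$, Lemma~\ref{lem:poly} and the triangle inequality give
\[
cH_j\big((f(t_{j+1})-y_j)^2\wedge1\big)\le\int_{I_j}\big((f-Q_j)^2\wedge1\big)\le4\int_{I_j}\big((f-f_0)^2\wedge1\big)+\frac2n .
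\]
Each knot interval occurs at most twice among the $I_j$. Hence
\begin{equation}\label{eq:factor}
e^{-\lambda nd_1(f,f_0)^2}\le e^s\prod_{j=1}^s\Big\{e^{-cnH_j(f(t_{j+1})-y_j)^2}+e^{-cnH_j}\Big\}.
\end{equation}

The law of $\zeta_1$ is symmetric and unimodal, so $P(|\sigma_n\zeta_1-u|\le x)\le(x/\sigma_n)^p$ for all $u$ and $x>0$. Consequently, for $a>0$,
\[
Ee^{-a^2(\sigma_n\zeta_1-u)^2}\le(a\sigma_n)^{-p}\int_0^\infty x^{p/2}e^{-x}\,dx\le(a\sigma_n)^{-p}.
\]
The value $f(t_{j+1})$ equals $\ell_j^rw_{(j)}$ plus a function of the $b_i$, $w_0$ and $w_{(1)},\dots,w_{(j-1)}$. We integrate \eqref{eq:factor} over $w_{(s)},w_{(s-1)},\dots,w_{(1)}$ in this order, and use $\sigma_n^p=\bN n^{-p/2}$, $rp=1-p/2$ and $\bN\le n$. Including the mass $\theta\bN/N$ of the knot, the $j$th step contributes at most
\[
\frac{\theta\bN}N\Big\{\frac{C}{(nH_j)^{p/2}\ell_j^{rp}\sigma_n^p}+\frac C{nH_j}\Big\}\le\frac{C\theta}{k_j}\Big(\frac{\ell_j}{H_j}\Big)^{p/2},\qquad k_j=N\ell_j\in\{1,\dots,N\}.
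\]

Let $V=\sum_{j=1}^{s-1}|\log(k_{j+1}/k_j)|$. Then $K(f)\le s+\log N+V$ and
\[
\sum_{j=1}^s\log\frac{H_j}{\ell_j}=\sum_{j=1}^{s-1}\Big(\log\frac{k_{j+1}}{k_j}\Big)_+=\frac V2+\frac12\log\frac{k_s}{k_1}\ge\frac{V-\log N}2 .
\]
So the knot set contributes at most $(C\theta)^sN^{3p/8}e^{-pV/8}\prod_{j=1}^sk_j^{-1}$ to the integral. It is determined by $(k_1,\dots,k_s)$. Comparison with integrals gives, for every integer $k\ge1$,
\[
\sum_{k'\ge1}\frac1{k'}\,e^{-\frac p8|\log(k'/k)|}\le\frac{16}p .
\]
Summing over $k_s,\dots,k_2$, then over $k_1\le N$ and over $s$, bounds the integral by
\[
1+N^{1/4}(1+\log N)\sum_{s\ge1}(C'\theta)^s .
\]
This is at most $3N$ when $C'\theta\le1/2$.
\end{proof}

\subsection{Mass near the truth}

We first build a mesh from the oracle bandwidth. Choose $h$ attaining \eqref{eq:oracle} up to a factor $2$, and extend it continuously by constants to $\mathbb R$. Put $\Psi(x)=\int_0^xdy/h(y)$ and $m=\Psi(1)\in[1,2n\cO_n(f_0)]$. As $h$ is $1$--Lipschitz, $|\log h(x)-\log h(y)|\le|\Psi(x)-\Psi(y)|$. Therefore
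\begin{equation}\label{eq:psi}
\tfrac12h(x)|\Psi(x)-\Psi(y)|\le|x-y|\le2h(x)|\Psi(x)-\Psi(y)|\quad\text{if }|\Psi(x)-\Psi(y)|\le\tfrac12 .
\end{equation}
Let $s_0+1=\lceil8(r+2)m\rceil$ and $\delta=m/(s_0+1)$, so that $\frac1{9(r+2)}\le\delta\le\frac1{8(r+2)}$. For $j\in\mathbb Z$ put $x_j=\Psi^{-1}(j\delta)$ and $h_j=h(x_j)$.

For $0\le j\le s_0$, let $U_j=\{y\in[0,1]:|\Psi(y)-j\delta|\le1/4\}$. Let $P_j$ be the $L^2(U_j)$--projection of $f_0$ on $\mathcal P_r$, and put $A_j=1+\sqrt n\,\|f_0-P_j\|_{L^2(U_j)}$. By equivalence of norms on $\mathcal P_r$, $|P_j|\lesssim1$ on $U_j$. For $x\in[x_j,x_{j+1}]$, \eqref{eq:psi} gives $U_j\subset[x-h(x),x+h(x)]$, so that $\|f_0-P_j\|^2_{L^2(U_j)}\le h(x)B(x,h(x))^2$. Integrating against $dx/h(x)$ and summing over $j$,
\begin{equation}\label{eq:A}
\sum_{j=0}^{s_0}A_j^2\lesssim n\cO_n(f_0)\le D .
\end{equation}

\begin{lem}\label{lem:mass}
$\tPi\big[\,n\|f-f_0\|_2^2\le CD,\ \|f\|_\infty\le C\,\big]\ge e^{-CD}$.
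\end{lem}

\begin{proof}
For $1\le i\le s_0$ choose a grid point $t_i$ in $[x_i,\Psi^{-1}((i+\frac12)\delta)]$. This interval has length at least $\delta h_i/4\ge1/N$, so there are at least $N\delta h_i/8$ choices. Different choices give different knot sets. For all other $i\in\mathbb Z$ put $t_i=x_i$. Then $t_{i+1}-t_i\asymp h_i\asymp h_{i+1}$.

Let $\cN_j$, $-r\le j\le s_0$, be the B--spline of degree $r$ with knots $t_j,\dots,t_{j+r+1}$. We use three standard facts \cite[Chapter~5]{dl93}.
\begin{itemize}
\item On $[0,1]$ the $\cN_j$ are nonnegative, sum to one, and form a basis of the splines of degree $r$ with knots $t_1,\dots,t_{s_0}$.
\item Each $P\in\mathcal P_r$ equals $\sum_j\lambda_j(P)\cN_j$ on $[0,1]$, where $\lambda_j$ is linear and $|\lambda_j(P)|\le C_r\sup_{[t_j,t_{j+r+1}]}|P|$.
\item $\cN_j=\sum_{i=j}^{j+r+1}\alpha_{ij}(x-t_i)_+^r$, with $\alpha_{ij}=(t_{j+r+1}-t_j)/\prod_{l\ne i}(t_l-t_i)$, the product being over $j\le l\le j+r+1$. In particular $|\alpha_{ij}|\asymp h_i^{-r}$.
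\end{itemize}

Put $P_j=P_0$ and $A_j=A_0$ for $j<0$, and let $\bar A_i=\max_{i-r-1\le j\le i}A_j$ and $u_j=(nh_j)^{-1/2}$. Consider the networks
\begin{equation}\label{eq:box}
f=\sum_jc_j\cN_j,\qquad|c_j-\lambda_j(P_j)|\le u_j\quad(-r\le j\le s_0).
\end{equation}
If $0\le i\le s_0$ and $i-r-1\le j\le i$, then $[t_i,t_{i+1}]\subset U_i\cap U_{j\vee0}$. So $P_i-P_j$ has $L^2$--norm at most $2\bar A_i/\sqrt n$ on this interval, and $|P_i-P_j|\lesssim\bar A_iu_i$ on $[t_j,t_{j+r+1}]$. The constraint on $c_j$ thus implies
\begin{equation}\label{eq:coef}
|c_j-\lambda_j(P_i)|\lesssim\bar A_iu_i .
\end{equation}
It follows that $|f-P_i|\lesssim\bar A_iu_i$ on $[t_i,t_{i+1}]$. Also $\bar A_iu_i\lesssim1$, because $u_i\le1$ and $\|f_0-P_j\|_{L^2(U_j)}\le F\sqrt{h_j}$. With \eqref{eq:A}, this shows that the networks \eqref{eq:box} belong to the set in the statement.

We impose the constraints \eqref{eq:box} from left to right. On $[0,t_1]$, $f$ is the polynomial with coefficients $b_0,\dots,b_{r-1},w_0$. The constraints with $j\le0$ hold if these coefficients are within $c/\sqrt n$ of those of $P_0$. The coefficient of $x^j$ in $P_0$ is $O(h_0^{-j})=O(\bN^j)$. In particular, the required values of $w_0$ satisfy $(|w_0|/\sigma_n)^p\lesssim(n/\bN)^{p/2}\le\log n$. So these first constraints have probability at least $\theta N^{-C}$.

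Now let $i\ge1$. A polynomial has no knot at $t_i$, so
\[
w_{(i)}=\sum_{j=i-r-1}^i\alpha_{ij}\big(c_j-\lambda_j(P_i)\big).
\]
The earlier parameters determine the $c_j$ with $j<i$. Suppose that these satisfy their constraints. By \eqref{eq:coef}, the constraint on $c_i$ asks $w_{(i)}$ to lie in an interval of length of order $v_i=u_ih_i^{-r}$, contained in $[-C\bar A_iv_i,C\bar A_iv_i]$. Since $(v_i/\sigma_n)^p=1/(\bN h_i)\le1$, this interval has slab probability at least $e^{-C\bar A_i}/(\bN h_i)$.

Multiply by the mass of the knot and by the number of its possible positions. Each $i$ then contributes at least
\[
\frac{N\delta h_i}8\cdot\frac{\theta\bN}N\cdot\frac{e^{-C\bar A_i}}{\bN h_i}\ge\theta e^{-C'\bar A_i}.
\]
The total mass is at least $\theta^{s_0+1}N^{-C}\exp(-C'\sum_i\bar A_i)$, and \eqref{eq:A} concludes the proof.
\end{proof}

\subsection{Control of the likelihood}

\begin{lem}\label{lem:test}
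There are $\lambda=\lambda(r,\kappa)\in(0,1]$ and an event $\Omega$, with $P_{f_0}(\Omega^c)\to0$ uniformly in $f_0$, such that every network \eqref{eq:net} satisfies
\[
E_{f_0}[R_n(f)\ind_\Omega]\le\exp\Big\{\frac p8K(f)-\lambda n\,d_T(f,f_0)^2+CD\Big\}.
\]
\end{lem}

\begin{proof}
\emph{A step function attached to $f$.} Cut each knot interval $I$ of $f$ into $\lceil8|\Psi(I)|\rceil$ pieces of equal $\Psi$--length. Call the pieces $J_1,\dots,J_k$, from left to right. Each has $\Psi$--length at most $1/8$, and at least $1/16$ unless it is a whole knot interval. By \eqref{eq:psi}, for $x\in J_i\subset I$,
\[
\tfrac1{32}\big(|I|\wedge h(x)\big)\le|J_i|\le|I|\wedge h(x).
\]
In particular $|J_i|\ge1/(32N)$. We have $k\le s+1+8m$. Applying the last display at the common endpoint of consecutive pieces gives
\begin{equation}\label{eq:pieces}
k+\sum_{i<k}\big|\log(|J_{i+1}|/|J_i|)\big|\le C_0(K(f)+m),
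\end{equation}
with $C_0$ an absolute constant.

If the left endpoint of $J_i$ lies in $[x_j,x_{j+1})$, then $J_i\subset U_j$, and we set $f^*=P_j$ on $J_i$. The function $e=f^*-f_0$ satisfies $\|e\|_\infty\lesssim1$ and, by \eqref{eq:A}, $n\|e\|_2^2\lesssim D$.

On $J_i$, the function $f-f^*$ is a polynomial. Let $M_i$ be its maximal modulus there, and let $G_i\subset J_i$ be the dyadic interval given by Lemma~\ref{lem:poly}. Define
\[
g=\sum_{i=1}^k\frac{z_i}{\sqrt{n|G_i|}}\ind_{G_i},\qquad|z_i|=\Big\lfloor\tfrac18(M_i\wedge T)\sqrt{n|G_i|}\Big\rfloor,
\]
where the integer $z_i$ has the sign of $f-f^*$ on $G_i$. Using $\lfloor y\rfloor^2\ge y^2/2-1$, we have
\begin{equation}\label{eq:g}
|g|\le T/8,\qquad g\,(f-f^*)\ge4g^2,\qquad n\|g\|_2^2=\sum_iz_i^2\ge c_rn\,d_T(f,f^*)^2-k .
\end{equation}

\emph{The event $\Omega$.} We use a weighted union bound, as in model selection \cite{bbm99}. Consider all finite sequences $(G_i,z_i)_{i\le k}$ of nonoverlapping dyadic intervals, ordered from left to right, and of integers. Each defines a function $g$ as above. Write $|G_i|=2^{-l_i}$, and suppose that $G_{i+1}$ is the $\nu_i$th interval of its generation to the right of $G_i$. Define $\Gamma$ by
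\[
e^{-\Gamma}=2^{-k}\,2^{-2l_1-1}\prod_{i<k}\frac{2^{-|l_{i+1}-l_i|}}{6\nu_i^2}\prod_{i\le k}\frac{2^{-|z_i|}}3 .
\]
The sum of $e^{-\Gamma}$ over all sequences is at most $1$. By Markov's inequality, the event
\[
\Omega_1=\Big\{\sum_{j=1}^ng(X_j)\xi_j\le\frac12\sum_{j=1}^ng(X_j)^2+\Gamma+D\ \text{ for all sequences}\Big\}
\]
has probability at least $1-e^{-D}\ge1-1/N$.

For the sequence attached to $f$, we have $\nu_i\le1+(|J_i|+|J_{i+1}|)/|G_{i+1}|$. So \eqref{eq:pieces} and the inequality $|z|\le\kappa z^2/2+1/(2\kappa)$ give
\begin{equation}\label{eq:code}
\Gamma\le C_1\big(K(f)+m+\log N\big)+\frac\kappa2n\|g\|_2^2,\qquad C_1=C_1(r,\kappa).
\end{equation}

If $T=1$, let $\Omega_2$ be the whole sample space. If $T=\infty$, let $\Omega_2$ be the event that every dyadic interval $G$ with $|G|\ge1/(512r^2N)$ contains at least $\kappa n|G|/2$ design points. Then $P(\Omega_2^c)\le CNe^{-cn/N}\to0$ by Chernoff's bound. Set $\Omega=\Omega_1\cap\Omega_2$.

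\emph{Change of measure.} We have $E_{f_0}[R_n(f)\ind_\Omega]=P_f(\Omega)$, where $\xi_j$ stands for $Y_j-f_0(X_j)$. Given $X$, under $P_f$, this variable is normal with mean $(f-f_0)(X_j)$ and variance $1$. For $t\in(0,1]$, Markov's inequality gives
\[
P_f(\Omega_1\mid X)\le e^{t(\Gamma+D)}\exp\sum_j\Big\{-tg(f-f_0)+\frac{t+t^2}2g^2\Big\}(X_j).
\]
By \eqref{eq:g} and $|ge|\le g^2+e^2/4$, the expression in braces is at most $-2tg^2+e^2/4$. Moreover
\[
E\Big[\ind_{\Omega_2}\exp\Big\{-4t\sum_jg(X_j)^2\Big\}\Big]\le\exp\{-2t\kappa n\|g\|_2^2\},\qquad E\exp\Big\{\frac12\sum_je(X_j)^2\Big\}\le\exp\{CD\}.
\]
The first bound follows from the definition of $\Omega_2$ if $T=\infty$, and from $1-\exp(-x)\ge x/2$ on $[0,1]$ if $T=1$. The second holds because $e$ is bounded and $n\|e\|_2^2\lesssim D$.

Apply the Cauchy--Schwarz inequality, then \eqref{eq:code}, \eqref{eq:g}, \eqref{eq:pieces} and $d_T(f,f^*)^2\ge\frac12d_T(f,f_0)^2-\|e\|_2^2$. This yields
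\[
\log P_f(\Omega)\le tC_1K(f)-\frac{t\kappa}2n\|g\|_2^2+CD\le tC_2K(f)-tc_2n\,d_T(f,f_0)^2+CD,
\]
where $C_2\ge1\ge c_2>0$ depend only on $r$ and $\kappa$. Take $t=p/(8C_2)$ and $\lambda=tc_2$.
\end{proof}

\subsection{Conclusion}

Let $\lambda$ be as in Lemma~\ref{lem:test}, and take $\theta_0=\theta_1(r,\rho\lambda/2)\wedge e^{-1}$. Put $W=\{f:n\,d_T(f,f_0)^2>M^2D\}$. By Jensen's inequality, $E_{f_0}[R_n^\rho\ind_\Omega]\le(E_{f_0}[R_n\ind_\Omega])^\rho$. Since $d_T\ge d_1$, Lemmas~\ref{lem:test} and~\ref{lem:sum} give
\[
E_{f_0}\Big[\ind_\Omega\int_WR_n^\rho\,d\tPi\Big]\le3N\exp\{CD-\rho\lambda M^2D/2\}.
\]
By Lemmas~\ref{lem:mass} and~\ref{lem:evid}, $\int R_n^\rho\,d\tPi\ge e^{-CD}$ with probability at least $1-e^{-D}$. As $D\ge\log N$, for $M$ large enough
\[
E_{f_0}\Pi_\rho[W\mid X,Y]\le P_{f_0}(\Omega^c)+2/N .
\]
This tends to $0$ uniformly over $\|f_0\|_\infty\le F$. \qed

\begin{thebibliography}{99}\small

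\bibitem{ac24} S.~Agapiou and I.~Castillo. Heavy-tailed Bayesian nonparametric adaptation. \emph{Ann. Statist.} 52:1433--1459, 2024.

\bibitem{ace25} S.~Agapiou, I.~Castillo and P.~Egels. Heavy-tailed and horseshoe priors for regression and sparse Besov rates. arXiv:2505.15543, 2025.

\bibitem{ace26} S.~Agapiou, I.~Castillo and P.~Egels. Leveraging tails for adaptation. arXiv:2606.20480, 2026.

\bibitem{adh21} S.~Agapiou, M.~Dashti and T.~Helin. Rates of contraction of posterior distributions based on $p$-exponential priors. \emph{Bernoulli} 27:1616--1642, 2021.

\bibitem{ad78} R.~Ahlswede and D.~E. Daykin. An inequality for the weights of two families of sets, their unions and intersections. \emph{Z. Wahrsch. Verw. Gebiete} 43:183--185, 1978.

\bibitem{alp93} B.~K. Alpert. A class of bases in $L^2$ for the sparse representation of integral operators. \emph{SIAM J. Math. Anal.} 24:246--262, 1993.

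\bibitem{am74} D.~F. Andrews and C.~L. Mallows. Scale mixtures of normal distributions. \emph{J. Roy. Statist. Soc. Ser. B} 36:99--102, 1974.

\bibitem{bbm99} A.~Barron, L.~Birg\'e and P.~Massart. Risk bounds for model selection via penalization. \emph{Probab. Theory Related Fields} 113:301--413, 1999.

\bibitem{bbl05} S.~Boucheron, O.~Bousquet and G.~Lugosi. Theory of classification: a survey of some recent advances. \emph{ESAIM Probab. Stat.} 9:323--375, 2005.

\bibitem{cai08} T.~T. Cai. On information pooling, adaptability and superefficiency in nonparametric function estimation. \emph{J. Multivariate Anal.} 99:421--436, 2008.

\bibitem{c08} I.~Castillo. Lower bounds for posterior rates with Gaussian process priors. \emph{Electron. J. Stat.} 2:1281--1299, 2008.

\bibitem{ce25} I.~Castillo and P.~Egels. Posterior and variational inference for deep neural networks with heavy-tailed weights. \emph{J. Mach. Learn. Res.} 26(122):1--58, 2025.

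\bibitem{dl93} R.~A. DeVore and G.~G. Lorentz. \emph{Constructive Approximation}. Springer, 1993.

\bibitem{dj94} D.~L. Donoho and I.~M. Johnstone. Ideal spatial adaptation by wavelet shrinkage. \emph{Biometrika} 81:425--455, 1994.

\bibitem{fm18} J.~R. Faulkner and V.~N. Minin. Locally adaptive smoothing with Markov random fields and shrinkage priors. \emph{Bayesian Anal.} 13:225--252, 2018.

\bibitem{gz16} C.~Gao and H.~H. Zhou. Rate exact Bayesian adaptation with modified block priors. \emph{Ann. Statist.} 44:318--345, 2016.

\bibitem{ggv00} S.~Ghosal, J.~K. Ghosh and A.~W. van der Vaart. Convergence rates of posterior distributions. \emph{Ann. Statist.} 28:500--531, 2000.

\bibitem{glv08} S.~Ghosal, J.~Lember and A.~W. van der Vaart. Nonparametric Bayesian model selection and averaging. \emph{Electron. J. Stat.} 2:63--89, 2008.

\bibitem{kr80} S.~Karlin and Y.~Rinott. Classes of orderings of measures and related correlation inequalities. I. \emph{J. Multivariate Anal.} 10:467--498, 1980.

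\bibitem{kk25} I.~Kong and Y.~Kim. Posterior concentrations of fully-connected Bayesian neural networks with general priors on the weights. \emph{J. Mach. Learn. Res.} 26(94), 2025.

\bibitem{lms97} O.~V. Lepski, E.~Mammen and V.~G. Spokoiny. Optimal spatial adaptation to inhomogeneous smoothness: an approach based on kernel estimates with variable bandwidth selectors. \emph{Ann. Statist.} 25:929--947, 1997.

\bibitem{nwa26} H.~D. Nguyen, J.~Westerhout and J.~Arbel. Sieve-free ReLU Bayesian priors with near-minimax posterior contraction. arXiv:2610.23308, 2026.

\bibitem{pr18} N.~G. Polson and V.~Ro\v{c}kov\'a. Posterior concentration for sparse deep learning. \emph{Advances in Neural Information Processing Systems} 31, 2018.

\bibitem{rsh20} M.~Reiss and J.~Schmidt-Hieber. Nonparametric Bayesian analysis of the compound Poisson prior for support boundary recovery. \emph{Ann. Statist.} 48:1432--1451, 2020.

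\bibitem{stone82} C.~J. Stone. Optimal global rates of convergence for nonparametric regression. \emph{Ann. Statist.} 10:1040--1053, 1982.

\bibitem{xing08} Y.~Xing. On adaptive Bayesian inference. \emph{Electron. J. Stat.} 2:848--862, 2008.

\end{thebibliography}

\appendix

\section{Remaining proofs}

Constants may now depend on all the fixed parameters of the statement being proved.

\subsection{Proof of Corollary~\ref{cor:besov}}\label{app:besov}

It suffices to show that $\cO_n(f_0)\lesssim n^{-2\beta/(2\beta+1)}$ on $\cB_q^\beta(L)$. Let $e_q(I)$ be the $L^q(I)$--distance from $f_0$ to $\mathcal P_r$. Whitney's theorem, in its averaged form \cite[Chapter~6]{dl93}, states that
\[
e_q(I)^q\lesssim\frac1{|I|}\int_0^{|I|/(r+1)}\int_{\{x:\,x,\,x+(r+1)v\in I\}}|\Delta_v^{r+1}f_0(x)|^q\,dx\,dv .
\]
So $\sum_Ie_q(I)^q\lesssim u^{\beta q}$ for any family of intervals of length $u$ with bounded overlap.

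Let $S_i$ be a best piecewise polynomial $L^q$--approximation of $f_0$ on the $2^i$ equal parts of $I$. Then $S_i\to f_0$ in $L^q(I)$. Since $q\le2$, equivalence of norms on $\mathcal P_r$ gives
\[
\|S_{i+1}-S_i\|_{L^2(I)}\lesssim(2^{-i}u)^{1/2-1/q}\|S_{i+1}-S_i\|_{L^q(I)}.
\]
Sum over $i$, using Minkowski's inequality and $\beta>1/q-1/2$. This yields $\sum_Ie_2(I)^q\lesssim u^{q(\beta+1/2)-1}$. Covering the windows $[x-t,x+t]\cap[0,1]$ by such a family with $u=3t$, we obtain
\begin{equation}\label{eq:Bq}
\int_0^1B(x,t)^q\,dx\lesssim t^{q\beta},\qquad t\le1/4 .
\end{equation}

Let $h_*(x)=\sup\{t\le1:tB(x,t)^2\le1/n\}$. The quantity $tB(x,t)^2$ is continuous in $t$ and increases with the window. So the supremum is attained and $h_*$ is $1$--Lipschitz. Take $h=h_*\vee t_0$ with $t_0=36(r+2)/\bN$, and put $t_n=n^{-1/(2\beta+1)}$. By \eqref{eq:Bq} and Markov's inequality,
\[
|\{h<t\}|\lesssim(t/t_n)^{q(\beta+1/2)},\qquad t\le t_n .
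\]
As $q(\beta+1/2)>1$, it follows that $\int1/h=\int_0^\infty|\{h<t\}|\,t^{-2}dt\lesssim1/t_n$.

Where $h=h_*$, the squared bias is at most $1/(nh)$. Since $B\le\sqrt2L$, its integral over the remaining set is $O(t_0^{q\beta})$ by \eqref{eq:Bq}. This is negligible, because $t_0\lesssim\log^2n/n$ and $q\beta>2\beta/(2\beta+1)$. \qed

\subsection{Proof of Theorem~\ref{thm:pexp}}\label{app:pexp}

Write $p=p_n$, $m=\lceil(n/\log n)^{1/(2\beta+1)}\rceil$ and $D=m\log n\asymp n\eps_n^2$.

\emph{The weight distribution.} The variable $|\zeta_k|^p/p$ has the Gamma law with shape $1/p$, and $n^p=e^2$. By Chernoff's bound,
\[
\Pi(|w_k|>n^{-3/2})\le P(|\zeta_k|^p>e^2)\le e^{-(e^2-3)/p}\le n^{-2}.
\]
The normalizing constant of the density of $\zeta_k$ is $2p^{1/p}\Gamma(1+1/p)\le2$. So on $[-n^2,n^2]$ the density of $w_k$ is at least $\frac12\exp(-e^{2(t+2)}/p)\ge n^{-C}$.

\emph{Sparsity of the posterior.} Let $f^*$ interpolate $f_0$ linearly at the points $\lfloor jN/m\rfloor/N$, $0\le j\le m$. Then $\|f^*-f_0\|_\infty\lesssim m^{-\beta}\le\eps_n$, and $f^*$ has at most $m$ nonzero weights, each bounded by $4LN$. With prior probability at least $e^{-CD}$, all weights of $f$ are within $n^{-3/2}$ of those of $f^*$ and $|b_0-f_0(0)|\le n^{-1/2}$. In that case $\|f-f^*\|_\infty\le3/\sqrt n$. By Lemma~\ref{lem:evid},
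\begin{equation}\label{eq:den}
\int R_n^\rho\,d\Pi\ge e^{-CD}\quad\text{with probability tending to one.}
\end{equation}

Let $S=\{k:|w_k|>n^{-3/2}\}$, and let $f_S$ be $f$ with the other weights set to zero. Then $\|f-f_S\|_\infty\le2/\sqrt n$ and $\Pi(|S|>s)\le(2/n)^s$. Take $s=C_1m$ with $C_1$ a large integer. Since $E_{f_0}R_n^\rho\le1$, \eqref{eq:den} gives
\begin{equation}\label{eq:sparse}
\sup_{f_0\in\cH^\beta(L)}E_{f_0}\Pi_\rho[|S|>s\mid X,Y]\to0 .
\end{equation}

\emph{Upper bound.} Condition on $X$, identify functions with their vectors of values at the design points, and let $|\cdot|$ be the Euclidean norm. Let $V_S$ be spanned by $f_0$, the constants and the neurons in $S$. There are at most $(N+1)^s$ such spaces with $|S|\le s$, each of dimension at most $s+2$. Let $\Omega$ be the event that the projection of $\xi$ on each of them has norm at most $C_2\sqrt D$. For $C_2$ large, the chi-square tail bound gives $P_{f_0}(\Omega^c)\le e^{-D}$.

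Suppose that $|S|\le s$ and $|f-f_0|\ge M\sqrt D$. Let $v\in V_S$ be the unit vector in the direction of $f_S-f_0$. Under $P_f$, the variable $\langle v,Y-f_0\rangle$ is normal with variance $1$ and mean at least $|f-f_0|-4$. On $\Omega$ it is at most $C_2\sqrt D$. For $M$ large, therefore,
\[
E_{f_0}[R_n^\rho\ind_\Omega\mid X]\le P_f(\Omega\mid X)^\rho\le e^{-\rho M^2D/8}.
\]
With \eqref{eq:den} and \eqref{eq:sparse}, the posterior concentrates on $\{|S|\le s,\ |f-f_0|^2\le M^2D\}$.

Let $\mathbb P_n$ be the empirical measure of the design. We use the Vapnik--Chervonenkis inequality for relative deviations \cite[Theorem~5.1]{bbl05}. It implies that, with probability tending to one,
\[
P_X(I)\le2\mathbb P_n(I)+C\log n/n\quad\text{for all intervals }I .
\]
The function $g=f_S-f^*$ has at most $s+m+1$ affine pieces. So each set $\{g^2>y\}$ is a union of at most $2(s+m+1)$ disjoint intervals. Integrating over $y\in[0,1]$ gives $d(f_S,f^*)^2\le2|g|^2/n+CD/n\lesssim\eps_n^2$, which proves (i).

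\emph{Lower bound.} Let $J=2s$ and $f_{0,n}(x)=aJ^{-\beta}\cos(2\pi Jx)$. For a small constant $a\le1$ this function lies in $\cH^\beta(L)$. If $|S|\le s$, then $f_S$ is affine on at least $J/2$ of its periods. On such a period, $f_S$ is either nonnegative on the middle third, or negative on the first or the last sixth. In both cases $|f_S-f_{0,n}|\ge aJ^{-\beta}/2$ on a sixth of the period. Hence $d(f_S,f_{0,n})\gtrsim J^{-\beta}\asymp\eps_n$. Since $\|f-f_S\|_\infty=o(\eps_n)$, (ii) follows from \eqref{eq:sparse}. \qed

\subsection{Preliminaries on Gaussian scale mixtures}\label{app:tools}

Consider a prior \eqref{eq:gsm}. Put $\varphi_k=(\cdot-a_k)_+$, and treat the bias as the coordinate $k=0$, with $\varphi_0=1$. Let $\tau=(\tau_k)$ be the vector of independent scales. On $L^2[0,1]$ define
\[
\Sigma=\Sigma_\tau=16n\sum_k\tau_k^2\,\varphi_k\otimes\varphi_k,\qquad S=\Sigma(I+\Sigma)^{-1},\qquad\Delta(\tau)=\det(I+\Sigma)^{-1/2}.
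\]
We will use the inequality $\det(I+A+A')\le\det(I+A)\det(I+A')$ for $A,A'\ge0$.

Let $Q_g$ be the law of $(\tau,f)$ proportional to $e^{-8n\|f-g\|_2^2}d\Pi$. Under $Q_g$, the scales have density proportional to $\Delta(\tau)\exp\{-8n\langle g,(I+\Sigma)^{-1}g\rangle\}$ with respect to their prior law. Given $\tau$, the function $f-g$ is Gaussian with mean $-(I+\Sigma)^{-1}g$ and covariance $S/(16n)$. Since $0\le S\le I$,
\begin{equation}\label{eq:gauss}
E_{Q_g}\big[e^{-8n\|f-g\|_2^2}\mid\tau\big]\le\exp\big\{-\tfrac14\tr S-4n\|(I+\Sigma)^{-1}g\|_2^2\big\}.
\end{equation}

Split $(1/2,1]$ into $J$ \emph{blocks} $I_j=(y_j,y_j+u]$, with $u=1/(2J)$. Let $\Sigma_j$ be the part of $\Sigma$ that comes from the neurons with $a_k\in I_j$, and put
\[
v_k=nu^3\tau_k^2,\qquad V_j=\sum_{a_k\in I_j}v_k,\qquad A_v=\#\{j:V_j>v\}.
\]

\begin{lem}\label{lem:blocks}
There are absolute constants $c_0,C>0$ such that, for all $J$ and $v>0$:
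\begin{enumerate}
\item[(a)] $\sum_{j=1}^J\Sigma_j$ has at least $(A_v-2)/3$ eigenvalues that are at least $c_0v$. In particular $A_v\le2+C\tr S/v$ if $v\le1$.
\item[(b)] If $V_j\le v$ for all $j$, then $\log\det(I+\sum_{j=1}^J\Sigma_j)\le Cv^{1/4}J$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\chi$ be smooth and compactly supported, with $\|\chi''\|_{L^2(\mathbb R)}=1$, and put $\psi_j(x)=u^{-1/2}\chi''((x-y_j)/u)$. If $\psi_j$ is supported in $(1/2,1)$, it is orthogonal to constants, and two integrations by parts give
\begin{equation}\label{eq:ibp}
\langle\varphi_k,\psi_j\rangle=u^{3/2}\chi((a_k-y_j)/u),\qquad k\ge1 .
\end{equation}

For (a), take $\chi$ supported in $(-1,2)$ and equal to a positive constant on $[0,1]$. Among the $j\in\{2,\dots,J-1\}$ with $V_j>v$, keep the most frequent residue class modulo $3$. The corresponding $\psi_j$ are orthonormal. By \eqref{eq:ibp}, the quadratic form of the operator is diagonal in them, with entries at least $c_0V_j$. The min--max principle concludes.

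For (b), use the piecewise affine orthonormal basis of $L^2[1/2,1]$ from \cite{alp93}. It consists of two affine functions and, for each dyadic subinterval $G$, two functions supported in $G$ and orthogonal to affine functions. For such a function $\psi$, the square $\langle\varphi_k,\psi\rangle^2$ is at most $|G|^3$, and it vanishes unless $a_k\in G$. So the $2^{l+1}$ diagonal entries of generation $l$ have average at most $16v(J/2^l)^4$. The two affine entries are at most $16vJ^4$. By the inequalities of Hadamard and Jensen, the log-determinant is at most
\[
2\log(1+16vJ^4)+\sum_{l\ge0}2^{l+1}\log\big(1+16v(J/2^l)^4\big)\le Cv^{1/4}J.\qedhere
\]
\end{proof}

From now on $\chi$ is supported in $(0,1)$. Put $g_J=a\,u^{\beta+1/2}\sum_{j=1}^J\psi_j$, where $a=a(\beta,L)>0$ is small enough that $g_J\in\cH^\beta(L)$ for all $J$. Then $\|g_J\|_2=au^\beta/\sqrt2$.

\begin{lem}\label{lem:conseq}
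Let the design be uniform. Suppose that $E_g\Pi_\rho[\|f-g\|_2\le\eps\mid X,Y]\ge1/2$, and that $n\eps^2$ exceeds a large absolute constant.
\begin{enumerate}
\item[(a)] $Q_g\big(\tr S+16n\|(I+\Sigma)^{-1}g\|_2^2\le68n\eps^2\big)\ge e^{-17n\eps^2}$.
\item[(b)] If $g=g_J$ and $\eps=\|g_J\|_2/4$, then with $D=n\|g_J\|_2^2$ and an absolute constant $\eta\in(0,1)$,
\[
Q_0\big(A_\eta>J/2,\ \tr S\le140D\big)\ge e^{-22D}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $W=\{\|f-g\|_2\le\eps\}$. By Lemma~\ref{lem:converse}, $\Pi(W)\ge c\int e^{-4n\|f-g\|_2^2}d\Pi$. Hence $Q_g(W)\ge ce^{-8n\eps^2}$ and $E_{Q_g}e^{-8n\|f-g\|_2^2}\ge ce^{-16n\eps^2}$. Comparison with \eqref{eq:gauss} gives (a).

For (b), use $\|f-g\|_2^2\le2\|f\|_2^2+2\|g\|_2^2$, and $8n\|f\|_2^2\le13D$ on $W$. The same bound on $\Pi(W)$ gives $Q_0(W)\ge ce^{-21D}$. It remains to show that $Q_0(W\mid\tau)\le e^{-22D}$ outside the event in (b).

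If $\tr S>140D$, this follows from \eqref{eq:gauss} with $g=0$. If $A_\eta\le J/2$, let $\psi$ be the normalized sum of the $\psi_j$ with $V_j\le\eta$. On $W$ we have $\langle f,\psi\rangle\ge\|g\|_2/\sqrt2-\eps\ge\|g\|_2/4$. Given $\tau$, under $Q_0$, this variable is centred Gaussian. Its variance is at most $\|\chi\|_\infty^2\eta/n$, by \eqref{eq:ibp} and $S\le\Sigma$. The claim follows for $\eta$ small.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:design}}\label{app:design}

Let $\eps_n=n^{-\beta/(2\beta+1)}$ and $m=n\eps_n^2$. Choose $J\asymp m$ such that $\|g_J\|_2/4$ exceeds the assumed contraction radius $M\eps_n$. By Lemma~\ref{lem:conseq}(b), for $n$ large,
\begin{equation}\label{eq:on}
Q_0(A_\eta>J/2)\ge e^{-C_1J}.
\end{equation}

Suppose that the conclusion fails for every $\delta$. Let $\|\cdot\|_-$ and $\|\cdot\|_+$ be the $L^2$--norms on the left and right halves of $[0,1]$, and let $\Pi'$ be the probability proportional to $e^{-8n\|f\|_-^2}d\Pi$. Put $Z(\lambda)=\int e^{-8\lambda n\|f\|_+^2}d\Pi'$. For each $\delta$ and all large $n$, Lemma~\ref{lem:converse} gives
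\[
c\int e^{-8n\|f\|_-^2-4\delta n\|f\|_+^2}d\Pi\le\Pi(\|f\|_2\le\delta\eps_n)\le e^{8\delta^2m}\int e^{-8n\|f\|_2^2}d\Pi,
\]
that is, $cZ(\delta/2)\le e^{8\delta^2m}Z(1)$. As $Z$ is nonincreasing and $\delta$ is arbitrary,
\begin{equation}\label{eq:flat}
Z(\lambda)\le e^{o(J)}Z(1)\quad\text{for every fixed }\lambda\in(0,1].
\end{equation}

The passage from $\Pi$ to $\Pi'$ affects only the bias and the neurons with $a_k\le1/2$. Under $\Pi'$, given $\tau$, the restriction of $f$ to the right half is therefore centred Gaussian with covariance $\Sigma'/(16n)$, where $\Sigma'=\Sigma_0'+\Sigma_1+\dots+\Sigma_J$ is a sum of independent nonnegative operators. We have $Z(\lambda)=E_{\Pi'}\det(I+\lambda\Sigma')^{-1/2}$. Under $Q_0$, the scales have density $\det(I+\Sigma')^{-1/2}/Z(1)$ with respect to $\Pi'$.

Fix $v>0$, and define $\lambda\in(0,1)$ by $1+\lambda c_0v=(1+c_0v)^{1/2}$. The function $(1+x)/(1+\lambda x)$ is increasing. So Lemma~\ref{lem:blocks}(a) and \eqref{eq:flat} give
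\begin{equation}\label{eq:mgf}
E_{Q_0}(1+c_0v)^{(A_v-2)/12}\le E_{Q_0}\Big[\frac{\det(I+\Sigma')^{1/2}}{\det(I+\lambda\Sigma')^{1/2}}\Big]=\frac{Z(\lambda)}{Z(1)}\le e^{o(J)}.
\end{equation}
We can thus fix $v>\eta$ so large that $Q_0(A_v>J/4)\le\frac12e^{-C_1J}$ for large $n$. By \eqref{eq:on},
\begin{equation}\label{eq:window}
Q_0(A_\eta-A_v\ge J/4)\ge\tfrac12e^{-C_1J}.
\end{equation}

Let $\Sigma^>=\Sigma_0'+\sum_{j:V_j>v}\Sigma_j$. Let $Q^>$ be the law of the scales with density $\det(I+\Sigma^>)^{-1/2}/Z^>$ with respect to $\Pi'$, where $Z^>$ is the normalizing constant. By Lemma~\ref{lem:blocks}(b), for $\lambda\le1$,
\[
\det(I+\lambda\Sigma')\le\det(I+\Sigma^>)\,e^{C(\lambda v)^{1/4}J}.
\]
Since $\lambda$ is arbitrary, \eqref{eq:flat} implies $Z^>\le e^{o(J)}Z(1)$. As $\Sigma^>\le\Sigma'$, we get $Q_0\le e^{o(J)}Q^>$ as measures on the scales.

Under $Q^>$, condition on $\Sigma_0'$, on the set of blocks with $V_j>v$, and on their scales. The other blocks are then independent, and block $j$ has $V_j>\eta$ with probability $q_j=\Pi(V_j>\eta\mid V_j\le v)$. We set $q_j=1$ if $\Pi(V_j\le v)=0$. Let $\bar q$ be the average of the $q_j$. Chernoff's bounds give
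\[
Q^>(A_\eta-A_v\ge J/4)\le(4e\bar q)^{J/4},\qquad Q^>(A_\eta\le\bar qJ/2)\le e^{-\bar qJ/8}.
\]
The first bound and \eqref{eq:window} show that $\bar q$ is bounded away from zero. The second then gives $Q_0(A_\eta\le\bar qJ/2)\to0$. But \eqref{eq:mgf}, with $\eta$ in place of $v$, gives $Q_0(A_\eta>\bar qJ/2)\to0$. This is a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:range}}\label{app:range}

Suppose that such a prior exists. We show first that it must fit rough functions with isolated neurons of large scale, and then that these neurons prevent it from fitting a parabola.

Let $m=n^{1/(2\beta+1)}$. Decreasing $\gamma$, we may assume that $mn^{-2\gamma}\to\infty$. Choose $J\le m$, with $J=mn^{o(1)}$, such that $\eps=\|g_J\|_2$ is at least four times the contraction radius on $\cH^\beta(L)$. Put
\[
D=n\eps^2=mn^{o(1)},\qquad\eta'=\frac J{D\log n}=n^{o(1)}.
\]
Note that $J\lesssim D$, so $\eta'\to0$. Call a neuron \emph{large} if $v_k>\eta'$, and \emph{small} otherwise.

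\emph{Step 1: large neurons are available.} Let $\cA_1$ be the event that in at least $J/4$ blocks the $v_k$ of the small neurons have sum greater than $\eta$. Let $\cA_2=\{A_{\eta'}\le J/8\}$. By Lemma~\ref{lem:conseq}(a) at $g=0$, the event $\tr S\le Cmn^{-2\gamma}$ has $Q_0$--probability at least $e^{-D}$. On it $A_{\eta'}=o(J)$, by Lemma~\ref{lem:blocks}(a). So $Q_0(\cA_2)\ge e^{-D}$. We claim that
\begin{equation}\label{eq:swap}
Q_0(\cA_1)\,Q_0(\cA_2)\le\exp\{CJ-cJ/\eta'\}.
\end{equation}

Draw $(\tau,\tau')$ from $Q_0\otimes Q_0$, and condition on the unordered pairs $\{\tau_k,\tau_k'\}$. Put $\bar v_k=v_k\vee v_k'$. In each block where this is possible, select a set $\mathcal K_j$ of neurons with $\bar v_k\le\eta'$ and $\eta<\sum_{\mathcal K_j}\bar v_k\le2\eta$, by a rule that depends only on the $\bar v_k$. Condition also on the order within all unselected pairs.

Under the product of the priors, the orders within the selected pairs are independent fair coins. By Lemma~\ref{lem:blocks}(b), they change $\Delta(\tau)\Delta(\tau')$ by a factor at most $e^{CJ}$. Their conditional law is thus at most $e^{CJ}$ times that of fair coins. For fair coins, Chernoff's bound gives
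\[
P\Big(\sum_{k\in\mathcal K_j}v_k'\le\eta'\Big)\le e\prod_{k\in\mathcal K_j}\frac{1+e^{-\bar v_k/\eta'}}2\le e^{1-\eta/(4\eta')}.
\]
On $\cA_1\times\cA_2$, at least $J/8$ blocks have a set $\mathcal K_j$ and satisfy $\sum_{\mathcal K_j}v_k'\le\eta'$. A union bound over the sets of such blocks proves \eqref{eq:swap}.

Since $J/\eta'=D\log n$, we obtain $Q_0(\cA_1)=o(e^{-22D})$. Let $\cA$ be the event that $\tr S\le140D$ and at least $J/4$ blocks contain a large neuron. It contains the event of Lemma~\ref{lem:conseq}(b) with $\cA_1$ removed, so
\begin{equation}\label{eq:QA}
Q_0(\cA)\ge e^{-23D}.
\end{equation}

\emph{Step 2: large neurons create bias.} Let $g(x)=a'x^2$, with $a'>0$ such that $g\in\cH^\beta(L)$, and put $\res_\tau=(I+\Sigma_\tau)^{-1}g$. By Lemma~\ref{lem:conseq}(a),
\begin{equation}\label{eq:QG}
Q_g(\cG)\ge e^{-17D},\qquad\cG=\{\tr S\le68D,\ \|\res_\tau\|_2\le3\eps\}.
\end{equation}
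We claim that, for $n$ large,
\begin{equation}\label{eq:bias}
\|\res_{\tau\vee\tau'}\|_2>\eps\log n\quad\text{for all }\tau\in\cA,\ \tau'\in\cG,
\end{equation}
where $\vee$ is the coordinatewise maximum. Suppose that this fails, and put
\[
\res=\res_{\tau\vee\tau'},\qquad\nu=16n\sum_{k\ge1}(\tau_k\vee\tau_k')^2\delta_{a_k},\qquad G(y)=\int_0^1(x-y)_+\res(x)\,dx .
\]
Then $G''=\res$. The identity $\res+\Sigma_{\tau\vee\tau'}\res=g$ gives, for smooth $\phi$ compactly supported in $(0,1)$,
\begin{equation}\label{eq:weak}
\int\phi\,G\,d\nu=2a'\int\phi-\int\phi''\res .
\end{equation}

Group the blocks into runs of $16$. At least $J/128-O(1)$ runs contain three blocks with a neuron that is large for $\tau$. Each of these runs contains two atoms of $\nu$, at distance at least $u$, with masses at least $\eta'u^{-3}$.

Next cut each block into $\lceil1/\eta'\rceil$ equal parts, of length $u'=un^{o(1)}$. Apply Lemma~\ref{lem:blocks}(a) to this finer partition, for $\tau$ and for $\tau'$, with $v=1$. All but $O(D)$ of the parts have $\nu$--mass at most $32u'^{-3}$. So all but $O(D\eta')=o(J)$ runs contain such a part.

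By Markov's inequality we can choose a run which has both properties, and whose $u$--neighbourhood $I$ lies in $(0,1)$ and satisfies
\[
\|\res\|_{L^2(I)}\lesssim u^{1/2}\eps\log n=u^{\beta+1/2}n^{o(1)}.
\]
Let $\phi$ be a fixed smooth nonnegative bump, equal to $1$ at its centre, rescaled to a subinterval of $I$ of length $s$. By \eqref{eq:weak},
\begin{equation}\label{eq:bump}
\int\phi\,G\,d\nu=c's+O\big(s^{-3/2}u^{\beta+1/2}n^{o(1)}\big),\qquad c'>0 .
\end{equation}

First place $\phi$ on the part of small mass, so that $s=u'$. As $\beta>2$, the error term in \eqref{eq:bump} is $o(u')$. Hence $\sup_I|G|\gtrsim u'^4$. On the other hand, $G''=\res$ shows that on $I$ the function $G$ is within $u^{\beta+2}n^{o(1)}=o(u'^4)$ of an affine function. At one of two points of $I$ at distance at least $u$, an affine function attains a fixed fraction of its maximal modulus on $I$. So within a distance $cu$ of one of the two atoms, $G$ has constant sign and $|G|\gtrsim u'^4$.

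Now centre $\phi$ at this atom, with $s=u^{1+\omega}$ and $\omega=(\beta-2)/3$. The left side of \eqref{eq:bump} has modulus at least a constant times $\eta'u^{-3}u'^4=un^{o(1)}$. The right side is $O(u^{1+\omega}+u^{1+3\omega/2}n^{o(1)})$, which is smaller by a power of $n$. This contradiction proves \eqref{eq:bias}.

\emph{Step 3: conclusion.} Put $\mathcal E(\tau)=8n\langle g,\res_\tau\rangle$, and let $\tau\in\cA$, $\tau'\in\cG$. The operator
\[
H=(I+\Sigma_{\tau'})^{-1}-(I+\Sigma_{\tau\vee\tau'})^{-1}
\]
satisfies $0\le H\le I$, and $Hg=\res_{\tau'}-\res_{\tau\vee\tau'}$. By \eqref{eq:bias}, for $n$ large,
\[
\mathcal E(\tau')-\mathcal E(\tau\vee\tau')=8n\langle g,Hg\rangle\ge8n\|Hg\|_2^2\ge D\log^2n .
\]
The mixed derivative of $\log\det(I+\Sigma)$ in $\tau_k^2$ and $\tau_l^2$ is $-(16n)^2\langle\varphi_k,(I+\Sigma)^{-1}\varphi_l\rangle^2\le0$. Therefore $\Delta(\tau)\Delta(\tau')\le\Delta(\tau\vee\tau')\Delta(\tau\wedge\tau')$ for all $\tau,\tau'$.

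We apply the four functions theorem of Ahlswede and Daykin \cite{ad78}, in the form of \cite[Theorem~2.1]{kr80}. It states that if nonnegative measurable functions satisfy $F_1(\tau)F_2(\tau')\le F_3(\tau\vee\tau')F_4(\tau\wedge\tau')$ for all $\tau,\tau'$, then $\int F_1\int F_2\le\int F_3\int F_4$ for any product probability measure. Take the prior law of the scales and
\[
F_1=\Delta\ind_\cA,\qquad F_2=\Delta e^{-\mathcal E}\ind_\cG,\qquad F_3=\Delta e^{-\mathcal E-D\log^2n},\qquad F_4=\Delta .
\]
This gives $Q_0(\cA)\,Q_g(\cG)\le e^{-D\log^2n}$, which contradicts \eqref{eq:QA} and \eqref{eq:QG}. \qed

\section{Technical lemmas}

\begin{lem}\label{lem:poly}
Let $P\in\mathcal P_r$, let $I\subset[0,1]$ be an interval, and let $M=\sup_I|P|$. There is a dyadic interval $G\subset I$, with $|G|\ge|I|/(16r^2)$, on which $P$ has constant sign and $|P|\ge M/2$.
\end{lem}

\begin{proof}
Markov's inequality for polynomials gives $|P'|\le2r^2M/|I|$ on $I$. So $|P|\ge M/2$ on a subinterval of length $|I|/(4r^2)$ adjacent to a maximizer. Every interval contains a dyadic interval of at least a quarter of its length.
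\end{proof}

The next two lemmas are variants of standard bounds on the posterior denominator \cite{ggv00}. The use of such bounds to derive lower bounds on contraction rates follows \cite{c08}.

For a probability measure $Q$ on functions, put $\mu=\int(f-f_0)\,dQ$ and $V=\int(f-f_0)^2dQ\ge\mu^2$. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\int R_n^\rho\,dQ\ge e^{\rho U},\qquad U=\int\log R_n\,dQ=\sum_{i=1}^n\big\{\xi_i\mu(X_i)-\tfrac12V(X_i)\big\}.
\end{equation}

\begin{lem}\label{lem:evid}
Let $\tPi$ be a finite measure. Suppose that $\|f-f_0\|_\infty\le C_0$ and $n\int(f-f_0)^2dP_X\le C_0D$ for all $f\in W$. Then $\int R_n^\rho\,d\tPi\ge\tPi(W)e^{-CD}$ with probability at least $1-e^{-D}$, where $C$ depends only on $C_0$.
\end{lem}

\begin{proof}
Let $Q$ be the normalized restriction of $\tPi$ to $W$. As $V\le C_0^2$, we have $E_{f_0}e^{-U}\le(\int e^VdP_X)^n\le e^{C'D}$. Conclude by Markov's inequality and \eqref{eq:jensen}.
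\end{proof}

\begin{lem}\label{lem:converse}
If $E_{f_0}\Pi_\rho[W\mid X,Y]\ge1/2$, then
\[
\Pi(W)\ge\frac Z{4e^2},\qquad Z=\int\exp\Big\{-4n\int(f-f_0)^2dP_X\Big\}\,d\Pi(f).
\]
\end{lem}

\begin{proof}
Let $Q$ have density $Z^{-1}\exp\{-4n\int(f-f_0)^2dP_X\}$ with respect to $\Pi$, and put $v=n\int V\,dP_X<\infty$. By Jensen's inequality under $Q$, $\int R_n^\rho\,d\Pi\ge Ze^{4v+\rho U}$. We have $E_{f_0}|U|\le\sqrt v+v/2\le v+1/2$, so $|U|\le4v+2$ with probability at least $3/4$. On this event the posterior denominator is at least $Ze^{-2}$. Since $E_{f_0}R_n^\rho\le1$, we obtain $1/2\le1/4+e^2\Pi(W)/Z$.
\end{proof}

\end{document}
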